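# A short proof of Maz'ya's Φ-inequalities without decomposition into scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Stolyarov's inequality $|\int\Phi(K*f)|\lesssim\|f\|_{1}^p$ for all $1<p<\infty$. It contains Maz'ya's conjecture on $\int\Phi(\nabla u)$. We multiply and divide the integrand by the Riesz potential of $|f|$ and apply Fubini's theorem. What remains is a subcritical weighted estimate, which follows from one pointwise comparison. The kernel is never split into scales, so no interaction between scales has to be estimated.

## 1. Introduction

### The theorem

Let $d,\ell\ge1$ and $0<\alpha<d$. Put
$$\beta=d-\alpha,\qquad p=d/\beta\in(1,\infty),\qquad\text{so that}\quad \beta(p-1)=\alpha .$$
Let $\tilde K\colon S^{d-1}\to\mathbb R^\ell$ be Lipschitz, and let $K(x)=|x|^{-\beta}\tilde K(x/|x|)$. Let $\Phi\colon\mathbb R^\ell\to\mathbb R$ be locally Lipschitz, with $\Phi(t\xi)=t^p\Phi(\xi)$ for $t>0$. Integrals with no indicated domain are over $\mathbb R^d$, and $\sigma$ is surface measure. Constants in $\lesssim$ depend only on $d,\alpha,\tilde K,\Phi$.

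**Theorem** (Stolyarov [8, Theorem 2.1]). *Assume that*
$$\int_{S^{d-1}}\Phi(\tilde K)\,d\sigma=\int_{S^{d-1}}\Phi(-\tilde K)\,d\sigma=0. \tag{1}$$
*Then, for every real $f\in C_0^\infty(\mathbb R^d)$ with $\int f=0$,*
$$\Big|\int\Phi(K*f)\,dx\Big|\lesssim\|f\|_1^p. \tag{2}$$

Our proof gives (2) for every real $f\in L^1$ such that $\Phi(K*f)\in L^1$.

For $d\ge2$, the choice $K(x)=x/|x|^d$ and $f=\Delta u$ gives
$$\Big|\int\Phi(\nabla u)\Big|\lesssim\|\Delta u\|_1^{d/(d-1)},\qquad u\in C_0^\infty(\mathbb R^d),$$
whenever $\Phi$ has mean zero on the sphere. This was conjectured by Maz'ya [5], [6, Problem 5.1].

### Previous results and proofs

Maz'ya and Shaposhnikova [7] proved the conjecture for quadratic $\Phi$ in the plane. Maz'ya [5, Theorem 1] proved a weighted analogue for $\Phi$ of subcritical degree $q\in[1,\frac d{d-1})$.

Stolyarov [8] proved the theorem by splitting $K=\sum K_n$ into dyadic shells. His proof has two main parts: a bound for the sum of the single-shell terms $\int\Phi(K_n*f)$, and a bound for the nonlinear interaction between different shells. For general $p$, both use energy increments on dyadic cubes, a stopping-time lemma and the Three Lattice Theorem. The arXiv version treats $p\le2$ in detail and indicates the changes for $p>2$. The extensions in [1, 2, 3, 9] build on this method.

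The simplest earlier proof that I know is due to Long and Zou [4]. It is part of a more general theorem that covers measurable domains and anisotropic kernels. They remove the dyadic cubes and the Three Lattice Theorem, but keep the shells and the two-part structure. Their proof has four steps.

1. On each shell, $f$ is replaced by a point mass, using a normalization centred at a source point and geometric estimates for translated shells.
2. A summation lemma adds up the errors over all shells.
3. A separate proposition bounds the interaction between shells, through the convexity defect $(\sum M_n)^p-\sum M_n^p$ of positive shell potentials $M_n$.
4. One passes from finitely many shells to the whole kernel.

### What is new

The contribution of this paper is the proof. Its new step is to normalize **once, by the whole potential** $U=|\cdot|^{-\beta}*|f|$, in identity (6) below. This lowers the homogeneity of the integrand from the critical degree $p$ to $p-1$. The whole of $K*f$ can then be compared with an explicit function in one step.

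The shells, the summation over shells, the interaction estimate and the limiting argument all disappear. The only tools are Fubini's theorem, Jensen's inequality and the convergence of one explicit integral.

Two ingredients have antecedents.

- Comparing a potential with that of a point mass whose size depends on the radius is Maz'ya's method in [5, Theorem 1]. Our case $p>2$ in Step 3 is essentially his computation.
- Centring the integral at a source point by normalization, and concluding from $\int_0^1t^{p-2}dt<\infty$, both appear in [4, Section 2], where they are applied shell by shell.

Section 2 is the complete proof. Sections 3 and 4 are complements and are not needed for it.

## 2. Proof of the theorem

By homogeneity we may assume that $|\tilde K|\le1$ and $\|f\|_1=1$. Then $d\mu=|f|\,dx$ is a probability measure.

### Three elementary facts

The function $\Phi$ is Lipschitz on the unit ball, and $K$ is Lipschitz on $\{\frac12\le|x|\le\frac32\}$. Scaling gives $|\Phi(\xi)|\lesssim|\xi|^p$ and
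$$|\Phi(\xi)-\Phi(\eta)|\lesssim R^{p-1}|\xi-\eta|\qquad\text{if }|\xi|,|\eta|\le R, \tag{3}$$
$$|K(x-z)-K(x)|\lesssim|z|\,|x|^{-\beta-1}\qquad\text{if }|z|\le|x|/2. \tag{4}$$
Next, for $s,t\in(0,d)$ and $z\neq0$, the number
$$c_{s,t}=\int\frac{|z|\,(|x|+|z|)^{s+t-d-1}}{|x|^{s}\,|x-z|^{t}}\,dx \tag{5}$$
is finite and independent of $z$. It is finite because both singularities are integrable and the integrand is $O(|x|^{-d-1})$ at infinity. It is independent of $z$ by a dilation and an orthogonal change of variables.

If $f\in C_0^\infty$ and $\int f=0$, then $K*f$ is bounded, and by (4) it is $O(|x|^{-\beta-1})$ at infinity. Hence $\Phi(K*f)\in L^1$. This is the only use of smoothness, compact support and zero mean.

### Step 1. Divide by the potential of $|f|$

Put
$$u(x)=\int K(x-z)f(z)\,dz,\qquad U(x)=\int\frac{d\mu(z)}{|x-z|^{\beta}} .$$
Then $|u|\le U$ and $0<U<\infty$ almost everywhere. Write $\Phi(u)=\frac{\Phi(u)}U\cdot U$ and expand the last factor:
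$$\int\Phi(u)\,dx=\int\bigg(\int\frac{\Phi(u(x))}{U(x)}\,\frac{dx}{|x-y|^{\beta}}\bigg)d\mu(y). \tag{6}$$
Fubini's theorem applies because the same double integral with absolute values equals $\|\Phi(u)\|_1<\infty$. In particular, the inner integral converges absolutely for $\mu$-almost every $y$.

It suffices to bound the inner integral uniformly for these $y$. After translating $f$ we may take $y=0$. So we must prove
$$\Big|\int G\,dx\Big|\lesssim1,\qquad\text{where}\quad G=\frac{\Phi(u)}{U\,|x|^{\beta}}\in L^1 .$$

### Step 2. Replace $|x-z|$ by $|x|+|z|$

Write $\rho=|x|+|z|$. For $x\ne0$, put
$$v(x)=\tilde K\Big(\frac x{|x|}\Big)\int\frac{f(z)\,dz}{\rho^{\beta}},\qquad V(x)=\int\frac{d\mu(z)}{\rho^{\beta}},\qquad g=\frac{\Phi(v)}{V\,|x|^{\beta}} .$$
Then $|v|\le V$ and $0<V\le\min(U,|x|^{-\beta})$.

On each sphere $|x|=r$, the function $V$ is constant and $v$ is a constant real multiple of $\tilde K(x/|x|)$. By (1), $g$ has integral zero over each such sphere. It is therefore enough to show that
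$$\|G-g\|_1\lesssim1. \tag{7}$$
Indeed, (7) implies $g\in L^1$. Polar coordinates then give $\int g=0$, and so $|\int G|\lesssim 1$.

We have
$$\Big|K(x-z)-\tilde K\Big(\frac x{|x|}\Big)\rho^{-\beta}\Big|\lesssim k(x,z):=\frac{|z|}{\rho\,|x-z|^{\beta}} . \tag{8}$$
If $|z|\le|x|/2$, both terms on the left differ from $K(x)$ by $O(|z||x|^{-\beta-1})=O(k)$, by (4) and the mean value theorem. If $|z|>|x|/2$, both have modulus at most $|x-z|^{-\beta}\le3k$. This proves (8).

Integrating (8) and its special case $\tilde K\equiv1$ against $\mu$, we get
$$|u-v|+(U-V)\lesssim D,\qquad\text{where}\quad D(x)=\int k(x,z)\,d\mu(z). \tag{9}$$
Now use (3) with $R=U$, together with $|\Phi(v)|/V\lesssim V^{p-1}\le U^{p-1}$:
$$\Big|\frac{\Phi(u)}U-\frac{\Phi(v)}V\Big|\le\frac{|\Phi(u)-\Phi(v)|}{U}+\frac{|\Phi(v)|}{V}\cdot\frac{U-V}{U}\lesssim U^{p-2}D .$$
Thus (7) follows once we prove
$$J:=\int U^{p-2}D\,\frac{dx}{|x|^{\beta}}\lesssim1 .$$

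### Step 3. Estimate $J$

**Case $1<p\le2$.** Let $m(z)=\mu\{w:|w|\le|z|\}$. Since $\mu$ gives no mass to spheres, $m$ is uniformly distributed on $[0,1]$ with respect to $\mu$.

If $|w|\le|z|$, then $|x-w|\le\rho$. Hence $U(x)\ge m(z)\rho^{-\beta}$ for all $x$ and $z$. Since $p-2\le0$ and $\beta(2-p)=2\beta-d$, formula (5) gives
$$J\le\int m(z)^{p-2}\bigg(\int\rho^{2\beta-d}\,k(x,z)\,\frac{dx}{|x|^{\beta}}\bigg)d\mu(z)=c_{\beta,\beta}\int_0^1t^{p-2}\,dt=\frac{c_{\beta,\beta}}{p-1}.$$

**Case $p>2$.** By (9), $U\lesssim V+D\le|x|^{-\beta}+D$. Since $\beta(p-1)=\alpha$, it follows that
$$J\lesssim\int D\,\frac{dx}{|x|^{\alpha}}+\int D^{p-1}\frac{dx}{|x|^{\beta}} .$$
By Jensen's inequality and $|z|/\rho\le1$,
$$D(x)^{p-1}\le\int k(x,z)^{p-1}\,d\mu(z)\le\int\frac{|z|}{\rho\,|x-z|^{\alpha}}\,d\mu(z).$$
Integrate first in $x$. Since $\alpha+\beta=d$, formula (5) gives $J\lesssim c_{\alpha,\beta}+c_{\beta,\alpha}$.

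The theorem is proved. ∎

## 3. Necessity of the cancellation conditions

As noted in [5, 8], necessity follows by testing on approximate point masses. We include the computation for completeness.

Fix $\varphi\in C_0^\infty(\{|x|<1\})$ with $\varphi\ge0$ and $\int\varphi=1$. For $R>1$, let $f_R=\varphi-R^{-d}\varphi(\cdot/R)$. Then $\int f_R=0$ and $\|f_R\|_1\le2$.

The function $K*\varphi$ is bounded, and by (4) it equals $K(x)+O(|x|^{-\beta-1})$ for $|x|\ge2$. By scaling,
$$K*f_R(x)=\begin{cases}O(1),&|x|\le2,\\ K(x)+O(|x|^{-\beta-1}+R^{-\beta}),&2<|x|<2R,\\ O(R\,|x|^{-\beta-1}),&|x|\ge2R.\end{cases}$$
The first and third regions contribute $O(1)$ to $\int\Phi(\pm K*f_R)$. In the second region, (3) gives
$$\Phi(\pm K*f_R)=\Phi(\pm K)+O(|x|^{-d-1}+R^{-\beta}|x|^{-\alpha}),$$
and the error has integral $O(1)$ there. Hence
$$\int\Phi(\pm K*f_R)\,dx=\log R\int_{S^{d-1}}\Phi(\pm\tilde K)\,d\sigma+O(1).$$
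Letting $R\to\infty$ shows that (2) forces both conditions in (1).

## 4. Known extensions by the same argument

The proof also recovers several later extensions of the theorem. We do not reprove the most general theorem of [4], which allows nonhomogeneous kernels built on convex shells with Dini regularity.

### 4.1. Vector-valued sources and measures

Compare [2, Theorem 4.1] and [4]. Let $f$ take values in $\mathbb R^n$, and let $\tilde K$ take values in the $\ell\times n$ matrices. Replace (1) by
$$\int_{S^{d-1}}\Phi(\tilde K(\zeta)e)\,d\sigma(\zeta)=0\qquad\text{for all }e\in\mathbb R^n .$$
Then Section 2 proves (2) without change.

One may also let $f$ be any finite measure with $\Phi(K*f)\in L^1$, and take $\mu=|f|$. There are two changes. First, $k(x,0)=0$, so an atom at $z=0$ contributes nothing to $D$ and is omitted in Step 3.

Second, $m$ need not be uniformly distributed. However, the set $\{m\le t\}$, if nonempty, is an increasing union of closed balls of measure at most $t$. Hence $\mu\{m\le t\}\le t$, and for $p\le2$ we still have $\int m^{p-2}d\mu\le\int_0^1t^{p-2}dt$.

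### 4.2. Domains and weights

Return to scalar $f\in L^1$, and do not assume (1). For $b\in L^\infty(\mathbb R^d)$, put
$$P(b)=\sup_{y\in\mathbb R^d,\ 0<r<R,\ \pm}\ \Big|\int_{r<|x-y|<R}b(x)\,\Phi(\pm K(x-y))\,dx\Big| .$$
Then, whenever $b\,\Phi(K*f)\in L^1$,
$$\Big|\int b\,\Phi(K*f)\,dx\Big|\lesssim\big(\|b\|_\infty+P(b)\big)\|f\|_1^p .$$
For $b=\mathbf 1_E$, this gives the sufficiency part of [4, Theorem 1.1].

*Proof.* Apply Step 1 to $b\,\Phi(u)$, noting that $\|b\|_\infty$ and $P(b)$ are translation invariant. The proof of (7) did not use (1), so it remains to show that $|\int bg|\lesssim P(b)$. Set
$$a(r)=\int\Big(\frac r{r+|z|}\Big)^{\beta}f(z)\,dz,\qquad A(r)=\int\Big(\frac r{r+|z|}\Big)^{\beta}d\mu(z),\qquad h_\pm=\frac{\max(\pm a,0)^p}{A}.$$
Then
$$g(x)=h_+(|x|)\,\Phi(K(x))+h_-(|x|)\,\Phi(-K(x)). \tag{10}$$
We have $|a|\le A\le1$. Also $|a'|\le A'$, because $r/(r+|z|)$ increases with $r$. Therefore $0\le h_\pm\le1$ and
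$$\int_0^\infty|h_\pm'|\,dr\le(p+1)\int_0^\infty A^{p-2}A'\,dr\le\frac{p+1}{p-1}.$$
Integration by parts in the radial variable gives $|\int_{r<|x|<R}bg|\lesssim P(b)$. Since $bg\in L^1$, we may let $r\to0$ and $R\to\infty$. ∎

### 4.3. Anisotropic kernels

Let $\delta_tx=(t^{\gamma_1}x_1,\dots,t^{\gamma_d}x_d)$ with all $\gamma_j>0$, and let $Q=\sum\gamma_j$. Define $K(\delta_t\zeta)=t^{-Q/p}\tilde K(\zeta)$ for $t>0$ and $\zeta\in S^{d-1}$. Then (2) holds, with a constant that also depends on the $\gamma_j$, provided that
$$\int_{S^{d-1}}\Phi(\pm\tilde K)\,\omega\,d\sigma=0,\qquad\text{where}\quad \omega(\zeta)=\sum_j\gamma_j\zeta_j^2 .$$
This is the sufficiency part of [8, Conjecture 5.1], proved in [4, Theorem 1.2].

*Proof.* Multiplying all $\gamma_j$ by one constant changes neither $K$ nor the hypothesis, so assume $\gamma_j\ge1$. Put $\|x\|=\sum_j|x_j|^{1/\gamma_j}$. This function is even, satisfies the triangle inequality, and obeys $\|\delta_tx\|=t\|x\|$. Its balls of radius $r$ have volume $cr^Q$.

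In Section 2, replace

- the Euclidean norm on $\mathbb R^d$ by $\|\cdot\|$;
- the exponents $d,\beta,\alpha$ by $Q,\ Q/p,\ Q-Q/p$;
- the factor $\tilde K(x/|x|)$ by $\|x\|^\beta K(x)$, normalized to have modulus at most $1$.

Estimate (4) holds for the kernel $\|x\|^{-\beta}$ by the triangle inequality. It holds for $K$ by scaling, since $K$ is Lipschitz on $\{\frac12\le\|x\|\le\frac32\}$ and $|z|\le\|z\|$ when $\|z\|\le1$. The integrals (5) are bounded uniformly in $z\ne0$: scale to $\|z\|=1$ and use the volume of balls. So the proofs of (6), (7) and (10) are unchanged.

Finally, the substitution $x=\delta_t\zeta$ has $dx=t^{Q-1}\omega(\zeta)\,dt\,d\sigma(\zeta)$. By (10),
$$\int_{r<\|x\|<R}g\,dx=\sum_\pm\int_r^Rh_\pm(s)\,\frac{ds}s\int_{S^{d-1}}\Phi(\pm\tilde K)\,\omega\,d\sigma=0 .$$
Since $g\in L^1$, we get $\int g=0$, and (2) follows as before. ∎
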